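\documentclass[11pt]{article}
\usepackage{times,fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\newtheorem{remark}{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bt}{\mathbf{t}}

\title{Weak Combinatorics of Complex Line Arrangements:\\ Universality and Hardness of Realization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $t$-vector, or weak combinatorics, of a line arrangement records for each $k$ how many points lie on exactly $k$ lines. It is a classical problem to determine which vectors occur. Earlier work gives necessary inequalities and treats small cases, while the known universality theorems need the \emph{full} incidence structure as input. This paper determines the complexity of the problem in the complex projective plane.

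We show that the counts alone are already universal. From any simple matroid of rank three we compute, in polynomial time, a $t$-vector that is realizable exactly when the matroid is, and each of whose realizations contains a realization of the matroid. Hence recognizing the $t$-vectors of complex line arrangements is polynomial-time equivalent to solving systems of polynomial equations over $\CC$, and in particular is NP-hard. It also follows that some $t$-vectors are realizable over $\CC$ but not with coordinates expressible by radicals. The proof forces every realization to consist of near-perfect Fermat configurations, and stores the matroid in the common prime factors of their orders.
\end{abstract}

\section{Introduction}

Many questions about a finite set of lines in the projective plane involve only the numbers $t_k$ of points at which exactly $k$ lines meet. The Sylvester--Gallai theorem concerns $t_2$, and the orchard problem concerns $t_3$ \cite{GT}. The Chern numbers of Hirzebruch's surfaces \cite{Hir} and the linear $H$-constants that arise in the study of bounded negativity \cite{Har} are also computed from the vector $\bt=(t_2,t_3,\dots)$. This vector is called the \emph{$t$-vector} or \emph{weak combinatorics} of the arrangement. One question lies behind all these topics: which vectors are $t$-vectors? It has a long history in combinatorial geometry (see \cite{Gru}), and it comes up whenever a numerical argument produces a candidate for an arrangement with some extremal property.

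Most of what is known consists of necessary conditions. For $n$ lines, counting pairs gives
\begin{equation}\label{eq:pairs}
\sum_{k\ge2}\binom k2t_k=\binom n2 .
\end{equation}
Further restrictions are due to Melchior \cite{Mel} and to Szemer\'edi and Trotter \cite{ST} over the reals, and to Hirzebruch \cite{Hir} over the complex numbers. A candidate that passes such tests is usually examined by a special argument or by computer enumeration, as in \cite{JL}.

The situation is better understood when one prescribes exactly which lines pass through which points. This data is a matroid of rank three, and matroids can encode arbitrary polynomial equations \cite{Mnev,Stu}. A $t$-vector forgets nearly all of that information. It does not say whether a given line passes through a given point, and a non-realizable matroid can share its $t$-vector with a realizable one. One could therefore hope that $t$-vectors admit a simple description. To our knowledge, no hardness result for recognizing them was known.

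This paper shows that over $\CC$ the weak problem is exactly as hard as the full one. By projective duality we work with point sets from now on, so that $t_k$ is the number of lines containing exactly $k$ of the points.

\subsection{A motivating example.}

Take a triangle with vertices $V_1,V_2,V_3$, viewed as a basis of $\CC^3$. By the theorem of Menelaus, the points $V_1-xV_2$, $V_2-yV_3$ and $V_3-zV_1$ are collinear exactly when $xyz=1$. If $x,y,z$ range over the $N$th roots of unity, we get $N$ points on each side and $N^2$ three-point lines, which is the largest possible number. This is the \emph{Fermat configuration} of order $N$. Up to rescaling the $V_j$, it is the only way to attain the maximum with points other than the vertices. So a large value of $t_3$ can force coordinates to be roots of unity of a known order.

Now choose two lines $\lambda=0$ and $\lambda'=0$, and place several triangles so that each has $V_1$ on the first line and $V_2$ on the second. After scaling, the point $V_1-\zeta V_2$ of every triangle lies on the line $\lambda=\zeta\lambda'$. If the orders are $N_1,\dots,N_g$, then exactly $\gcd(N_1,\dots,N_g)$ lines of this pencil meet all $g$ sides in points of the configurations. For example, triangles of orders $35$, $55$ and $77$ can be coupled in pairs by $5$, $7$ and $11$ lines, but coupling all three gives only one line. A count of lines can thus reveal \emph{which} triangles have vertices on a common line, although the $t$-vector names none of them.

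\subsection{Summary of results, obstacles, and techniques.}

Our main result (Theorem~\ref{thm:univ}) is a polynomial-time map from simple rank-three matroids $\cM$ to vectors $\bt(\cM)$. If $\cM$ is realizable over $\CC$ then so is $\bt(\cM)$, and \emph{every} point set with $t$-vector $\bt(\cM)$ contains a realization of $\cM$. We deduce that recognizing complex $t$-vectors is equivalent, under polynomial-time many-one reductions, to deciding whether a polynomial system has a complex solution (Theorem~\ref{thm:hard}). Thus no characterization of these vectors can be checked in polynomial time unless $\mathrm P=\mathrm{NP}$. We also deduce that a $t$-vector can force the field of coordinates to contain a root of any given polynomial (Corollary~\ref{cor:field}).

{\bf The real case.} Our vectors force roots of unity of large order. The results therefore say nothing about arrangements over $\mathbb R$ or $\mathbb Q$, and we leave those cases open. We have also made no effort to lower the degree of the reduction, which is very large.

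The proof must overcome three obstacles.
\begin{itemize}
\item \emph{The counts must impose structure on an arbitrary realization.} We prescribe a few very long lines and so many three-point lines that the long lines must group into triangles, each carrying almost exactly a Fermat configuration. This step uses an incidence bound and a stability theorem for finite groups.
\item \emph{Coincidences between triangles are hard to bound.} We do not try to maximize them. Each constraint receives its own line size $k$ and its own prime $p$, and we set $t_k\approx p$. Lines with many points come in orbits under roots of unity. The triangles that carry a smaller prime are too few to fill a line of size $k$, while those that carry a larger prime would create too many such lines. Only the intended triangles remain.
\item \emph{The completeness proof must match every $t_k$ exactly.} We use generic extensions that create no accidental collinear triple.
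\end{itemize}

\subsection{Further related work.}

Coarser invariants than the $t$-vector are more tractable. Salamon and Erd\H{o}s \cite{SE} determined the possible values of $\sum_kt_k$ for large real point sets, and Eterovi\'c, Figueroa and Urz\'ua \cite{EFU} studied the possible Chern slopes. For graphs, an analogous realization problem was recently settled by Zhang and Tian \cite{ZT}, who proved that recognizing planar degree sequences is NP-complete.

Closest to our work are the universality and hardness theorems for full incidence data, due to Mn\"ev \cite{Mnev}, Sturmfels \cite{Stu}, Shor \cite{Shor}, Lafforgue \cite{Laf}, and Kim, de Mesmay and Miltzow \cite{KMM}. They rest on the constructions of von Staudt, and they supply the problem from which we reduce.

Several of our tools are borrowed. Using incidence bounds to show that two group structures on a line are incompatible goes back to Elekes \cite{Ele} and to Elekes and Szab\'o \cite{ES}. Passing from many three-point lines to cosets of a finite group follows Green and Tao \cite{GT}. The description of the torsion points on a subvariety of a torus is classical \cite{Lau}, and we derive the uniform version we need from a theorem of Evertse \cite{Eve}.

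\section{Preliminaries.}

\subsection{Point sets, linear spaces, and frames.}

For a finite set $\cP\subset\PP^2(\CC)$ and $k\ge2$, let $t_k$ be the number of lines containing exactly $k$ points of $\cP$. A vector $\bt=(t_2,\dots,t_n)$ is \emph{realizable} over a subfield $\FF\subseteq\CC$ if it arises from a set of $n$ points of $\PP^2(\FF)$.

A \emph{linear space} $\cM$ is a finite set of points with a family of at least two subsets, called lines, such that each line has at least two points and any two points lie on exactly one line. This is the same as a simple matroid of rank three. A \emph{realization} over $\FF$ is an injective map from the points to $\PP^2(\FF)$ under which three points are collinear if and only if they lie on a line of $\cM$.

Let $\mu_N$ be the group of $N$th roots of unity. A \emph{frame} of a triangle is a choice of vectors $V_1,V_2,V_3$ representing its vertices. Sides are always full projective lines. The point $V_j-zV_{j+1}$, with indices modulo $3$, has \emph{coordinate} $z$ on its side. The \emph{Fermat points} of order $N$ are the $3N$ points with coordinates in $\mu_N$. Their $N^2$ three-point transversals are the \emph{Fermat lines}.

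\subsection{Results used without proof.}

\begin{fact}[{\cite[Theorem 1.3]{SSZ}}, with three degrees of freedom]\label{f:inc}
Take $a$ points and $b$ algebraic curves of degree at most $2$ in $\CC^2$, such that any two of the curves share at most two points. For every $\epsilon>0$ the number of incidences is $O_\epsilon(a^{3/5+\epsilon}b^{4/5}+a+b)$.
\end{fact}

\begin{fact}[{\cite[Proposition A.5]{GT}}]\label{f:stab}
There is an absolute $\epsilon_0>0$ with the following property. Let $X,Y,W$ be $a$-element subsets of an abelian group, and let $1\le\kappa\le\epsilon_0a$. Suppose that at most $\kappa a$ pairs $(x,y)\in X\times Y$ have $xy\notin W$. Then there are a subgroup $H$ and elements $x_0,y_0$ such that $X,Y,W$ differ from $x_0H,\,y_0H,\,x_0y_0H$, respectively, in $O(\kappa)$ elements.
\end{fact}

\begin{fact}[\cite{Eve}]\label{f:eve}
For $a_1,\dots,a_k\in\CC^*$, the equation $a_1\zeta_1+\dots+a_k\zeta_k=1$ has at most $(k+1)^{3(k+1)^2}$ solutions in roots of unity for which no nonempty subsum of the left side vanishes.
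\end{fact}

\begin{fact}[\cite{Hux}]\label{f:primes}
As $x\to\infty$, uniformly for $x^{2/3}\le y\le x$, the interval $[x,x+y]$ contains $(1+o(1))y/\log x$ primes.
\end{fact}

\section{The universality of $t$-vectors.}

This section proves that counting data can force any linear space to appear.

\begin{theorem}\label{thm:univ}
From a linear space $\cM$ one can compute in polynomial time a vector $\bt(\cM)$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item If $\cM$ is realizable over a field $\FF\subseteq\CC$ that contains all roots of unity, then so is $\bt(\cM)$.
\item Every subset of $\PP^2(\CC)$ with $t$-vector $\bt(\cM)$ contains a realization of $\cM$.
\end{enumerate}
\end{theorem}

\begin{proof}
There are five steps. The first three describe a planned configuration, in purely combinatorial terms, and define $\bt(\cM)$ as its $t$-vector. The last two recover $\cM$ from an arbitrary realization. The four lemmas stated along the way are proved in the appendices.

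\subsubsection*{Step 1: reducing to three lines per point.}

We enlarge $\cM$ so that it suffices to enforce three incidences at each point. Let $v$ be a point of $\cM$, and let $\ell_1,\dots,\ell_k$ be the lines through it; note that $k\ge2$. Put $\Lambda(v)=\{\ell_1,\ell_2\}$. For each $j\ge3$, add a new \emph{Desargues gadget} on the index set $J=\{1,2,j\}$. It consists of:
\begin{itemize}
\item two points $D_a,D'_a$ on $\ell_a$ for each $a\in J$, and a point $E_{ab}$ for each pair $\{a,b\}\subset J$;
\item the six lines $\{D_a,D_b,E_{ab}\}$ and $\{D'_a,D'_b,E_{ab}\}$, and one line through the three points $E_{ab}$.
\end{itemize}
Each new point $w$ lies on three lines, which form the set $\Lambda(w)$. The points and lines of $\cM$ and of the gadgets are called \emph{principal}.

Suppose that the principal points are mapped to distinct points of $\PP^2(\CC)$, the principal lines are mapped to distinct lines, and each $v$ lies on the lines of $\Lambda(v)$. In each gadget, the triangles $D$ and $D'$ are then nondegenerate and in perspective from a line. By the converse of the theorem of Desargues, $\ell_j$ passes through $\ell_1\cap\ell_2=v$. Hence all incidences of $\cM$ hold. If $u,v,w$ are not collinear in $\cM$, then the lines $uv$ and $uw$ have different images, so the three image points are not collinear. Such a map therefore realizes $\cM$.

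\subsubsection*{Step 2: constraints, triangles, and their labels.}

For each principal point $v$ introduce two lines $X_v,Y_v$. These and the principal lines are the \emph{named} lines. For each named line $W$ introduce three \emph{helper} lines $W^1,W^2,W^3$. Named lines and helper lines are together called \emph{guide} lines. The following pairs of guide lines are the \emph{constraints}:
\begin{itemize}
\item for each principal point $v$, the \emph{main} constraints $\{X_v,Y_v\}$, $\{L,X_v\}$ and $\{L,Y_v\}$, where $L\in\Lambda(v)$;
\item for each named line $W$, the \emph{large} constraints $\{W,W^1\}$ and $\{W^2,W^3\}$, and the \emph{anchor} $\{W,W^2\}$.
\end{itemize}
The anchor of $W$ is \emph{linked} to both large constraints of $W$. Each main constraint containing $W$ is linked to $\{W,W^1\}$ and to $\{W,W^2\}$.

Next we introduce triangles, each of which \emph{belongs to} certain constraints:
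\begin{itemize}
\item one \emph{principal} triangle for each principal point $v$, belonging to the at most seven main constraints of $v$;
\item five \emph{link} triangles for each linked pair, belonging to both constraints of the pair;
\item one \emph{center} triangle for each constraint, belonging to no constraint;
\item \emph{filler} triangles, each belonging to a single constraint.
\end{itemize}
Number the constraints $1,\dots,s$, with the large ones last. Let $G_c$ be the set of triangles that belong to constraint $c$, and let $g_c=|G_c|$. Let $R\ge\max(s,10)$ be the number of triangles that are not fillers. We choose the number of fillers so that
\[
g_c=\begin{cases}4R^2+c&\text{if $c$ is large,}\\ R+c&\text{otherwise.}\end{cases}
\]
Then $R<g_1<\dots<g_s$. Two constraints share at most five triangles, and two large constraints share none.

Number the triangles $1,\dots,r$, and let $m=3r$ be the number of sides. Let $Z$ be the maximum of $m$ and a sufficiently large absolute constant, and put
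\[
K=Z^4,\qquad B=Z^{10},\qquad N=Z^{1000}.
\]
All implied constants below are absolute.

\begin{lemma}\label{lem:labels}
One can find in polynomial time distinct primes $p_1,\dots,p_s,q_1,\dots,q_r$ such that, with $N_i=q_i\prod_{c:\,i\in G_c}p_c$:
\begin{enumerate}[label=(\alph*)]
\item $Z^{20}\le p_c\le2Z^{20}$ and $p_{c+1}-p_c\ge Z^{18}$;
\item $N+2iN^{0.99}\le N_i\le N+(2i+1)N^{0.99}$;
\item $\gcd(N_i+u,N_j+w)\le B$ whenever $i\ne j$, $|u|,|w|\le K$ and $(u,w)\ne(0,0)$.
\end{enumerate}
\end{lemma}

\subsubsection*{Step 3: the planned configuration.}

No three of the $m$ sides are concurrent. The planned points are the $\binom m2$ crossings of the sides, which include all vertices, together with the $3N_i$ Fermat points of order $N_i$ on each triangle $i$. Their number is
\[
n=\binom m2+3\sum_iN_i .
\]
The planned lines are the following.
\begin{itemize}
\item The sides. Those of triangle $i$ have $N_i+m-1$ points.
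\item The Fermat lines. Triangle $i$ has $N_i^2$ of them, each with three points.
\item The guide lines, which contain only the following points. The principal point $v$ is a vertex of its principal triangle and lies on its principal lines. The other two vertices of that triangle lie on $X_v$ and $Y_v$, respectively. A link triangle or filler has one vertex on each guide line occurring in its constraints, and these vertices are different. Finally, the two lines of a constraint $c$ meet in a vertex $o_c$ of its center triangle.
\item The \emph{pencil} lines. There is one for each constraint $c$ and each $\zeta\in\Omega_c=\bigcup_{i\in G_c}\mu_{N_i}$. It contains $o_c$ and one Fermat point of each triangle $i\in G_c$ with $\zeta^{N_i}=1$.
\end{itemize}
For $k\ge3$ let $t_k$ be the number of planned lines with $k$ points, and define $t_2$ by \eqref{eq:pairs}. This is the vector $\bt(\cM)$. Since $n$ is polynomial in the size of $\cM$, it can be computed in polynomial time. Part (i) of the theorem is the next lemma.

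\begin{lemma}\label{lem:complete}
If $\cM$ is realizable over $\FF$ and $\FF$ contains all roots of unity, then the planned configuration exists in $\PP^2(\FF)$, with no collinear triples except those on planned lines.
\end{lemma}

For part (ii) we use only the value of $n$ and three properties of $\bt(\cM)$.
\begin{enumerate}[label=(T\arabic*)]
\item $t_k=3$ for each $k=N_i+m-1$, and $t_k=0$ for every other $k\ge8R^2$.
\item $t_3\ge\sum_iN_i^2$.
\item $p_c\le t_{g_c+1}\le p_c+Z$ for every constraint $c$.
\end{enumerate}
Property (T2) is clear. For (T1), a pencil line has at most $4R^2+R+1$ points. A guide line occurs in only one large constraint, so it has at most $R+(4R^2+R)+2Rs<8R^2$ points. For (T3), the pencil line $(c,\zeta)$ has $g_c+1$ points if $\zeta\in\mu_{p_c}$. Otherwise the order of $\zeta$, which is squarefree, has a prime factor other than $p_c$. That prime divides $N_i$ for at most five $i\in G_c$, so the line has at most six points. Lastly, there are at most $2s\le Z$ guide lines.

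\subsubsection*{Step 4: recovering the triangles and the constraints.}

Let $\cP\subset\PP^2(\CC)$ be any set with $t$-vector $\bt(\cM)$. We now use the word \emph{side} for the $m$ lines that contain at least $8R^2$ points of $\cP$. \emph{Triangle $i$} consists of the three sides with $N_i+m-1$ points.

\begin{lemma}\label{lem:rigid}
No three sides are concurrent, and all their crossings lie in $\cP$. Moreover, one can choose frames of the triangles and integers $M_i$ with $|M_i-N_i|\le K$ so that the following holds. Call a point of $\cP$ \emph{regular} if it lies on exactly one side and is a Fermat point of order $M_i$ of that side's triangle $i$. Let $\cE$ consist of all points of $\cP$, and all Fermat points of the orders $M_i$, that are not regular. Then $|\cE|\le K$.
\end{lemma}

In particular, different triangles have no common vertex. The lemma allows $M_i\ne N_i$, and this is the reason for condition (c) in Lemma~\ref{lem:labels}: a triangle whose order has shifted loses its large common factors with all the others.

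\begin{lemma}\label{lem:pairs}
For each constraint $c$ there is a pair $\Pi_c$ of distinct lines, neither of them a side, such that for every $i\in G_c$ the two lines pass through two different vertices of triangle $i$.
\end{lemma}

\subsubsection*{Step 5: recovering the linear space.}

Fix the pairs $\Pi_c$. We make two observations about them.

First, the pairs of different large constraints are disjoint. A common line would contain more than $8R^2$ vertices, although it is not a side.

Second, if $c$ and $c'$ are linked, then $\Pi_c$ and $\Pi_{c'}$ share a line. In each of the five common triangles, $\Pi_c$ covers two vertices and so does $\Pi_{c'}$. Some vertex is therefore covered by both. This gives five distinct points, but two disjoint pairs of lines have only four points of intersection at most.

Let $W$ be a named line. By these observations, the pair of its anchor consists of one line of $\Pi_{\{W,W^1\}}$ and one line of $\Pi_{\{W^2,W^3\}}$. Call the first of these $\widehat W$. The lines $\widehat W$ are distinct, by the first observation.

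Now let $c=\{W,U\}$ be a main constraint. Its pair consists of one line of $\Pi_{\{W,W^1\}}$ and one line of $\Pi_{\{U,U^1\}}$. It also shares a line with the pair of the anchor of $W$, and that line can only be $\widehat W$. The same holds for $U$. Hence $\Pi_c=\{\widehat W,\widehat U\}$.

Finally, consider the principal triangle of $v$. A line that is not a side contains at most one of its vertices. The lines $\widehat X_v$ and $\widehat Y_v$ contain two different vertices; let $\widehat v\in\cP$ be the third. For $L\in\Lambda(v)$, the line $\widehat L$ contains a vertex different from both of the first two, so it contains $\widehat v$. The points $\widehat v$ are distinct. By Step 1, they include a realization of $\cM$.
\end{proof}

\section{Hardness of recognizing $t$-vectors.}

We now combine Theorem~\ref{thm:univ} with the universality of linear spaces. \emph{Hilbert's Nullstellensatz} is the problem of deciding whether finitely many polynomials with integer coefficients have a common complex zero. Let $\exists\CC$ be the class of problems with a polynomial-time many-one reduction to it. This class contains NP, and it lies in the polynomial hierarchy under the generalized Riemann hypothesis \cite{Koi}.

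The next statement is essentially known \cite{Mnev,Stu,Laf,KMM}. We need a polynomial-time version that outputs a single linear space, so we include a proof in Appendix~\ref{app:staudt}.

\begin{proposition}\label{prop:staudt}
From a system of polynomial equations with integer coefficients one can compute in polynomial time a linear space that is realizable over exactly those fields $\FF\subseteq\CC$ in which the system has a solution.
\end{proposition}

\begin{theorem}\label{thm:hard}
Deciding whether $(t_2,\dots,t_n)$ is the $t$-vector of $n$ points, or dually of $n$ lines, in $\PP^2(\CC)$ is $\exists\CC$-complete. In particular, it is NP-hard, even when all numbers are written in unary.
\end{theorem}

\begin{proof}
Hardness follows from Proposition~\ref{prop:staudt} and Theorem~\ref{thm:univ}. All entries of $\bt(\cM)$ are at most $\binom n2$.

For membership, take $n$ unknown vectors in $\CC^3$. For each pair, require their cross product to have inner product $1$ with an auxiliary unknown vector. This says that they represent distinct points. For each triple, with determinant $D$, introduce unknowns $b,y$ and the equations
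\[
b^2=b,\qquad bD=0,\qquad (1-b)(yD-1)=0 .
\]
Then $b$ indicates whether the triple is collinear. A Boolean circuit of polynomial size computes the $t$-vector from these bits and compares it with the input. Its gates can be written as polynomial equations.
\end{proof}

\begin{remark}
The problem stays hard if the vector comes with an abstract linear space that has this $t$-vector. The construction in Appendix~\ref{app:complete} prescribes the planned incidences independently of any realization. If no two planned lines share two points, then adding the missing two-point lines gives such a linear space. Otherwise $\cM$ is not realizable, and we may output the Fano plane and its vector.
\end{remark}

The second consequence needs no complexity assumption.

\begin{corollary}\label{cor:field}
For every nonconstant $f\in\mathbb Z[x]$ there is a vector that is realizable over $\CC$, but only over subfields containing a root of $f$. In particular, some $t$-vector of a complex line arrangement has no realization with coordinates expressible by radicals.
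\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:staudt} and Theorem~\ref{thm:univ} to the equation $f=0$. For the last claim take $f=x^5-x-1$, whose Galois group is $S_5$.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:labels}.}

By Fact~\ref{f:primes} we can choose a prime $p_c$ in $[Z^{20}+2cZ^{18},\,Z^{20}+(2c+1)Z^{18}]$. This gives (a).

We choose $q_1,\dots,q_r$ in order. At step $j$ put $\pi_j=\prod_{c:\,j\in G_c}p_c\le(2Z^{20})^7$. Condition (b) confines $q_j$ to an interval of length $y=N^{0.99}/\pi_j\ge Z^{849}$. By Fact~\ref{f:primes}, this interval contains at least $y/(2\log N)$ primes, all larger than the $p_c$.

Let $\cD$ consist of the primes $p_c$ and of all integers $d>B$ that divide some $N_i+u$ with $i<j$ and $|u|\le K$. The divisor bound gives $|\cD|\le Z^{5+o(1)}$. Reject a candidate $q$ if $q\in\cD$, or if $d\mid\pi_jq+w$ for some $d\in\cD$ and $0<|w|\le K$. Such a congruence has no solution when $\gcd(d,\pi_j)>1$, because every $p_c$ exceeds $K$. Otherwise it has at most $y/B+1$ solutions in the interval. The number of rejected candidates is therefore at most
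\[
|\cD|\bigl(1+2K(y/B+1)\bigr)\le yZ^{-1+o(1)} .
\]
So some prime survives, and we take it as $q_j$. It differs from the earlier $q_i$, which lie in $\cD$. All numbers are polynomially bounded, so exhaustive search takes polynomial time.

To check (c), let $i<j$. If $w\ne0$, a common divisor larger than $B$ lies in $\cD$ and was excluded at step $j$. If $w=0$, then $u\ne0$. No $p_c$ divides $N_i+u$, by step $i$, and $q_j$ does not divide it, by step $j$. The gcd is then $1$. \qed

\section{Proof of Lemma~\ref{lem:complete}.}\label{app:complete}

We maintain a finite set of points and a finite set of \emph{marked} lines over $\FF$. The state is \emph{clean} if the points are distinct, the marked lines are distinct, every line with three or more points is marked, and a point lies on a marked line only when the construction prescribes it.

\subsection{Four moves that preserve cleanliness.}

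We may always add a generic point, or mark the line through two points. Each move below adds points and lines that depend rationally on a few parameters. There are finitely many unwanted coincidences, each is a Zariski-closed condition, and $\FF$ is infinite. It is therefore enough to show that none holds identically in the parameters.

In every move, each new point either sweeps out a dense subset of the plane or slides along an old marked line, which we call its \emph{track}. Such a point avoids the old points. Apart from its track, it also avoids the old marked lines and all lines spanned by old points. So we need only examine the new marked lines and the lines through two new points.

\paragraph{Move 1: a line.} Mark a generic line, or a generic line through one old point. Add its intersections with any chosen marked lines that miss that point. The new points are distinct and lie on the new line, which avoids all other old points.

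\paragraph{Move 2: three pivots.} Suppose that three new points depend on one parameter and slide along three different tracks. Suppose also that the three lines joining them rotate about three distinct old points. Add the points and mark these lines. A rotating line avoids all old points except its pivot. The new points are not identically collinear, since their line would contain all the pivots and could not rotate.

\paragraph{Move 3: a free frame.} Take a triangle whose sides are marked and whose vertices are present. Choose the frame $(V_1,\alpha V_2,\beta V_3)$ with generic $\alpha,\beta$. Add its Fermat points of a given order and mark its Fermat lines. The points on the three sides move with the parameters $\alpha$, $\beta/\alpha$ and $1/\beta$, any two of which are independent. So the line through new points on different sides is generic and avoids the old points. It contains a third new point exactly when it is a Fermat line.

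In the same move we may mark lines that join an old point $o$, not on the triangle, to the points with prescribed roots of unity as coordinates on one side. We allow several points $o$, with one side for each. Such a line rotates about $o$, so it avoids the other old points. By independence, it also avoids the new points on the other two sides.

\paragraph{Move 4: a triangle in two pencils.} Let $L,X,Y$ be non-concurrent marked lines, none of them a side, and suppose that no old side passes through any of their three intersections. Choose coordinates in which they are $x=0$, $y=0$ and $z=0$. Suppose that the lines $x=\zeta y$ and $x=\zeta z$ are marked for all $\zeta\in\mu_{N_i}$. With parameters $a,b,c,d$, take the frame
\[
V_1=(0,a,b),\qquad V_2=(-a,0,c),\qquad V_3=(-b,d,0),
\]
whose determinant is $-ab(c+d)$. Add the vertices, the crossings of the new sides with all old sides, and the Fermat points of order $N_i$. Mark the new sides and the Fermat lines. The Fermat points are
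\begin{gather*}
V_1-\zeta V_2=(\zeta a,\,a,\,b-\zeta c),\qquad V_1-\zeta V_3=(\zeta b,\,a-\zeta d,\,b),\\
V_2-\zeta V_3=(\zeta b-a,\,-\zeta d,\,c).
\end{gather*}
The first two kinds slide along $x=\zeta y$ and $x=\zeta z$, and the third kind sweeps the plane. The vertices move independently on $L,X,Y$. Thus each new side is a generic line, and its crossing with an old side slides along that old side. It follows that the new points are distinct.

An old side is given by a linear form $H=(h_1,h_2,h_3)$ with $h_1h_2h_3\ne0$, and
\[
H(V_1)=h_2a+h_3b,\qquad H(V_2)=-h_1a+h_3c,\qquad H(V_3)=-h_1b+h_2d .
\]

\emph{Two new points and an old point.} Let $q,q'$ be new points that are not on a common new side. By the symmetry that exchanges $V_2$ and $V_3$, we may assume that $q$ lies on $V_1V_2$. When only $d$ varies, $q$ stays fixed and $q'$ moves along a line. If $qq'$ always contains a fixed old point, then $q$ must lie on that line of motion.

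If $q'$ has a track, this forces $q$ to have the same track, so $qq'$ is an old marked line. Otherwise $q'=V_2-\zeta V_3$, and its line of motion is $x/z=(\zeta b-a)/c$. The point $q$ is $V_1$, a Fermat point $V_1-\eta V_2$, or the crossing with an old side $H$. In these cases $x/z$ equals
\[
0,\qquad \frac{\eta a}{b-\eta c},\qquad\text{or}\qquad -\frac{h_2a+h_3b}{h_1b+h_2c}.
\]
Since $h_1\ne0$, none of these is identically $(\zeta b-a)/c$.

\emph{Three new points.} Suppose that three new points are identically collinear, on a line that is not a new side. They have the form $V_1-uV_2$, $V_1-u'V_3$ and $V_2-u''V_3$, with $u'=uu''$. Each of $u,u',u''$ is either a root of unity or, respectively,
\[
H(V_1)/H(V_2),\qquad H'(V_1)/H'(V_3),\qquad H''(V_2)/H''(V_3)
\]
for old sides $H,H',H''$. The dependence on $c$ shows that $u$ is constant exactly when $u''$ is. The dependence on $d$ shows the same for $u'$ and $u''$. If all three are constant, the line is a Fermat line. Otherwise
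\[
H'(V_1)\,H(V_2)\,H''(V_3)=H(V_1)\,H''(V_2)\,H'(V_3).
\]
By unique factorization we can rescale $H$ and $H'$ so that $H(V_2)=H''(V_2)$ and $H'(V_3)=H''(V_3)$. Then $H(V_1)=H'(V_1)$ as well. Comparing coefficients gives $H=H'=H''$, so the line is an old side.

\subsection{The construction.}

Start from a realization of $\cM$ with all its lines marked. This state is clean.

\begin{enumerate}
\item \emph{Desargues gadgets.} By Move 1, add a generic line with its points $D_1,D_2$, and then a generic line through $D_1$ with its point $D_j$. Mark $D_2D_j$. Add another generic line with its points $D'_1,D'_2,E_{12}$. Now let $D'_j$ slide on $\ell_j$, and put $E_{aj}=D'_aD'_j\cap D_aD_j$ for $a=1,2$. By the theorem of Desargues, $E_{1j}E_{2j}$ passes through $E_{12}$. So this is Move 2, with pivots $D'_1,D'_2,E_{12}$.

\item \emph{Principal triangles and guide lines.} For each principal point $v$, use Move 1 to add two sides through $v$ and a third generic side, with all crossings between sides. Add generic lines $X_v$ and $Y_v$ through the other two vertices, with the points $o_c$ of the main constraints. Then add the helper lines as generic lines, each with its intersections with all earlier guide lines. These intersections include the remaining points $o_c$. The others are temporary points.

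\item \emph{Pencils.} Apply Move 3 to each principal triangle. For each of its constraints $c$, use the side joining the vertices on the two lines of $c$, and mark the lines from $o_c$ to the points of that side with coordinates in $\Omega_c$. These lines have the form $\lambda=\zeta\lambda'$ with $\zeta\in\Omega_c$, where $\lambda,\lambda'$ are suitable equations of the two lines of $c$. For every other constraint, mark the lines of this form with a generic scaling of $\lambda'$; they avoid all points except $o_c$. Since $\Omega_c$ is closed under inversion, the order of $\lambda$ and $\lambda'$ does not matter.

\item \emph{Link triangles and fillers.} Add each link triangle of a linked pair $\{L,X\},\{L,Y\}$ by Move 4. At least one of $X,Y$ is a helper line. So the three lines are not concurrent, and their intersections are two points $o_c$ and a temporary point. By cleanliness, no side passes through any of them. For a filler of $\{L,X\}$, first add a generic line $Y$, the temporary points $L\cap Y$ and $X\cap Y$, and a generically scaled pencil for $\{L,Y\}$. Then apply Move 4 in the same way.

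\item \emph{Center triangles.} For each $c$, use Move 1 to add two sides through $o_c$ and a third generic side, with all crossings between sides. Add the Fermat points by Move 3.
\end{enumerate}
Finally, delete the temporary points. Each auxiliary line introduced for a filler now contains a single point. What remains is exactly the planned configuration. \qed

\section{Proofs of Lemmas~\ref{lem:rigid} and~\ref{lem:pairs}.}

\subsection{Collinear roots of unity.}

A \emph{torsion point} of $(\CC^*)^\nu$ is a point whose coordinates are roots of unity. A \emph{torsion coset} is the translate of a subtorus by a torsion point.

\begin{lemma}\label{lem:torsion}
\begin{enumerate}[label=(\alph*)]
\item Let $f\ne0$ be a complex polynomial of degree $O(1)$ in at most three variables. Its torsion zeros are covered by $O(1)$ torsion cosets on which $f$ vanishes. The subtori involved come from a fixed finite list.
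\item Let $\phi$ be a rational function of degree $O(1)$ that is not of the form $a\tau^e$ with $a\in\CC$ and $e\in\mathbb Z$. Then $\phi(\tau)$ is a root of unity for only $O(1)$ roots of unity $\tau$.
\item Take framed triangles with no three sides concurrent, and three sides $A,A',A''$ that do not all belong to one triangle. The torsion triples that are coordinates of collinear points on $A,A',A''$ are covered by $O(1)$ points and $O(1)$ curves
\begin{equation}\label{eq:curve}
\{(\omega_1\tau^{e_1},\,\omega_2\tau^{e_2},\,\omega_3\tau^{e_3}):\tau\in\CC^*\}.
\end{equation}
Here the $\omega_j$ are roots of unity, the $e_j$ are integers of size $O(1)$ and not all zero, and every triple on the curve is collinear.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) At a torsion zero, partition the terms of $f$ into minimal vanishing subsums. By Fact~\ref{f:eve}, the ratios of the monomials within each part take $O(1)$ values. Fixing the partition and these ratios defines a coset of an algebraic subgroup, and $f$ vanishes on this coset. The subgroup depends only on the partition and has finitely many components. Keep those components of the coset that contain a torsion point.

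(b) Write $\phi=\phi_1/\phi_2$ in lowest terms and apply (a) to $\phi_1(x)-y\phi_2(x)$. A one-dimensional coset would give an identity $\phi(\omega\tau^e)=\omega'\tau^{e'}$ with $e\ne0$. Then $\phi$ would have no zero or pole in $\CC^*$, and so would be a monomial.

(c) Apply (a) to the determinant that expresses collinearity. We must exclude a two-dimensional coset. The first coordinate cannot be constant on such a coset, since no point is collinear with every pair of points from $A'$ and $A''$. So the fiber over each value of the first coordinate contains a one-dimensional coset. Hence, for infinitely many $o\in A$, the projection $A'\to A''$ from $o$ has the form $y\mapsto ay^{\pm1}$, and takes vertices to vertices.

Let $V'$ be a vertex on $A'$ that is not on $A''$. Some vertex $V''$ on $A''$ is collinear with $V'$ and infinitely many $o\in A$. So $V'$ and $V''$ both lie on $A$. A vertex lies only on sides of its own triangle, so $A,A',A''$ belong to one triangle. This is a contradiction.
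\end{proof}

\subsection{Proof of Lemma~\ref{lem:rigid}.}

\subsubsection*{The sides are in general position.}

Let $d(v)$ be the number of sides through $v\in\cP$. By (T1) and the value of $n$,
\[
\sum_{v\in\cP}(d(v)-1)=\binom m2\ge\sum_{v\in\cP}\binom{d(v)}2 .
\]
But $\binom d2\ge d-1$, with equality only for $d\in\{1,2\}$. So every point of $\cP$ lies on one or two sides, and every crossing of sides lies in $\cP$. Call a point of $\cP$ \emph{private} if it lies on one side. A side $A$ of triangle $i$ has $f_A=N_i$ private points.

At most $\binom m2n=O(m^3N)$ lines spanned by $\cP$ pass through a crossing. A \emph{transversal} is a collinear triple of private points on three different sides, and its \emph{type} is the set of these sides. By (T2), there are at least $\sum_iN_i^2-O(m^3N)$ transversals.

\subsubsection*{Each triangle is close to a Fermat configuration.}

Let $r_T(v)$ be the number of transversals of type $T$ through $v$. We claim that, for distinct types $T,T'$ containing a side $A$,
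\begin{equation}\label{eq:energy}
\sum_{v\in A}r_T(v)\,r_{T'}(v)=O(N^{2.9}).
\end{equation}
Choose frames for the triangles formed by $T$ and by $T'$. They give two coordinates $x,x'$ on $A$, related by $1/x'=\phi(1/x)$ for a M\"obius map $\phi$. Since no three sides are concurrent, $\phi$ does not preserve $\{0,\infty\}$. The sum is at most the number of solutions of
\[
\phi(y_1y_2)=y_3y_4,
\]
where $y_1,y_2$ are coordinates of private points on the other two sides of $T$, and $y_3,y_4$ are those for $T'$. A solution is an incidence between the point $(y_1,y_3)$ and the graph of $y\mapsto\phi(yy_2)/y_4$.

These M\"obius maps are distinct. Indeed, if $\phi(\alpha y)=\beta\phi(y)$ identically, then $y\mapsto\alpha y$ fixes $0,\infty,\phi^{-1}(0)$ and $\phi^{-1}(\infty)$. These are at least three points, so $\alpha=\beta=1$. Two graphs therefore share at most two points. There are $O(N^2)$ points and $O(N^2)$ graphs, so Fact~\ref{f:inc} with $\epsilon=1/20$ gives \eqref{eq:energy}.

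Assign each private point $v$ to a type $T$ that contains its side and maximizes $r_T(v)$. Call a transversal \emph{good} if its three points are all assigned to its type. By Cauchy--Schwarz and \eqref{eq:energy}, the number of other transversals is at most
\[
\sum_A\ \sum_{T\ne T'}\ \sum_{v\in A}\sqrt{r_T(v)\,r_{T'}(v)}=O(m^5N^{1.95})=O(N^{1.96}).
\]
Let $f_{A,T}$ count the points of $A$ assigned to $T$, and let $\gamma_T$ count the good transversals of type $T$. Since $\sum_Af_A^2=3\sum_iN_i^2$, the quantity $\sum_Af_A^2-3\sum_T\gamma_T$ is at most $O(N^{1.96})$. It equals
\[
\sum_A\Bigl(f_A^2-\sum_Tf_{A,T}^2\Bigr)+\sum_T\sum_{\{A,A'\}\subset T}\Bigl(\tfrac12(f_{A,T}-f_{A',T})^2+(f_{A,T}f_{A',T}-\gamma_T)\Bigr).
\]
All three kinds of terms are nonnegative, so each term is $O(N^{1.96})$.

A term of the first kind is at least $f_A(f_A-\max_Tf_{A,T})$. Thus all but $O(N^{0.96})$ private points of $A$ are assigned to one type $T(A)$. For $A'\in T(A)$, the terms of the second kind give $f_{A',T(A)}=f_A+O(N^{0.98})$. Hence $T(A')=T(A)$ and $f_{A'}-f_A=O(N^{0.98})$. Different $N_i$ differ by at least $N^{0.99}$, so $T(A)$ is the triangle of $A$. The terms of the third kind now show that triangle $i$ has $N_i^2-O(N^{1.96})$ transversals.

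Apply Fact~\ref{f:stab} in $\CC^*$, with $\kappa=O(N^{0.96})$, to the coordinates of the private points on two sides and the inverse coordinates on the third. The subgroup is finite, so it is $\mu_{M_i}$ for some $M_i=N_i+O(N^{0.96})$. Rescale the frame so that all three cosets equal $\mu_{M_i}$. This defines the regular points.

Call a private point that is not regular a \emph{stray}, and call a Fermat point of order $M_i$ that is not regular a \emph{hole}. Triangle $i$ has $\sigma_i$ strays and $h_i$ holes, where $\sigma_i,h_i=O(N^{0.96})$. By Lemma~\ref{lem:labels}(b), the $M_i$ are distinct, and for $i\ne j$,
\begin{equation}\label{eq:gcd}
\gcd(M_i,M_j)\le|M_i-M_j|\le2N/Z^9 .
\end{equation}

\subsubsection*{There are few strays and holes.}

Let $\theta_i$ be the number of transversals of triangle $i$. Each hole lies on $M_i$ Fermat lines, and two holes lie on at most one. A transversal of this triangle that contains a stray contains at least two, since its coordinates multiply to $1$. Hence
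\[
\theta_i\le M_i^2-h_iM_i+h_i^2+\sigma_i^2 .
\]
As $N_i=M_i+(\sigma_i-h_i)/3$, we get
\begin{equation}\label{eq:loss}
N_i^2-\theta_i\ge\tfrac13M_i(2\sigma_i+h_i)-h_i^2-\sigma_i^2\ge\tfrac14N(\sigma_i+h_i).
\end{equation}

Put $S=\sum_i(\sigma_i+h_i)=O(mN^{0.96})$. We count the three-point lines that are not transversals of a single triangle.
\begin{itemize}
\item Those through a crossing number $O(m^3N)$.
\item Those with at least two strays number at most $S^2$.
\item Those with three regular points number $O(m^3N)$, by Lemma~\ref{lem:torsion}(c). Indeed, each curve \eqref{eq:curve} contains $O(N)$ triples of regular points.
\item The rest have one stray $o$ and regular points on two sides $A,A'$. Fix $o,A,A'$ and consider the projection $A\to A'$ from $o$. If it is not a monomial, Lemma~\ref{lem:torsion}(b) allows $O(1)$ lines. If it is a monomial, it takes vertices to vertices. Then $A$ and $A'$ belong to different triangles $i,j$, since otherwise $o$ would lie on the third side of their triangle. In this case there are at most $\gcd(M_i,M_j)$ lines.
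\end{itemize}
Combining these bounds with (T2), \eqref{eq:gcd} and \eqref{eq:loss} gives
\[
\tfrac14NS\le O(m^3N)+S^2+O(Sm^2N/Z^9).
\]
For large $Z$ the last two terms total at most $NS/8$. Hence $S=O(m^3)$. Both $|M_i-N_i|$ and $|\cE|$ are at most $S+\binom m2\le K$. \qed

\subsection{Proof of Lemma~\ref{lem:pairs}.}

\subsubsection*{Families of lines.}

Consider a curve \eqref{eq:curve} that contains a triple of regular points. Join its points on $A$ and $A'$, and clear common factors from the coefficients of the joining line. This gives a map $\xi$ of degree $O(1)$ from $\PP^1$ to the dual plane, which we call a \emph{family}. The map is not constant, because a fixed line that is not a side determines all three coordinates.

There are $O(m^3)$ families. A line that is not a side and has at least four regular points meets three sides, not all in one triangle, in regular points. By Lemma~\ref{lem:torsion}(c), all but $O(m^3)$ such lines have the form $\xi(\tau)$ for a family $\xi$ and a root of unity $\tau$.

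Fix a family $\xi$. At most one point lies on all its lines; if there is one, call it the \emph{base point}. The line $\xi(\tau)$ meets a side $A=V_jV_{j+1}$ at the coordinate
\[
z_A(\tau)=\frac{\xi(\tau)(V_j)}{\xi(\tau)(V_{j+1})},
\]
which is a rational function of degree $O(1)$. It is constant, possibly $\infty$, exactly when there is a base point on $A$. Call $A$ \emph{moving} if $z_A=a\tau^e$ with $a\ne0$ and $e\ne0$. A moving side of triangle $i$ is \emph{hit} at $\tau$ if $z_A(\tau)\in\mu_{M_i}$.

A root of unity $\tau$ is \emph{typical} for $\xi$ if:
\begin{itemize}
\item $\xi(\tau)$ is not a side;
\item $\xi(\tau)$ contains no point of $\cE$ other than the base point; and
\item $z_A(\tau)$ is not a root of unity for any non-moving side $A$ with nonconstant $z_A$.
\end{itemize}
By Lemmas~\ref{lem:rigid} and~\ref{lem:torsion}(b), only $O(K)$ roots of unity are not typical. For typical $\tau$, the points of $\cP$ on $\xi(\tau)$ are exactly one regular point on each side that is hit, together with the base point if it exists and lies in $\cP$.

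\subsubsection*{Finding a line with large common factors.}

Fix a constraint $c$. By (T3), at least $Z^{20}$ lines have exactly $g_c+1>10$ points. Discard those with two points of $\cE$, of which there are at most $K^2=Z^8$. Discard also the $O(m^3K)$ remaining lines that are not of the form $\xi(\tau)$ with $\tau$ typical.

Next consider two moving sides of a family, with exponents $e,e'$, that belong to different triangles $i,j$. The parameters at which both are hit lie in one coset of $\mu_{|e|M_i}\cap\mu_{|e'|M_j}$. So there are $O(\gcd(M_i,M_j))$ of them. Discard the corresponding lines whenever $\gcd(M_i,M_j)\le B$. This removes $O(m^5B)=O(Z^{15})$ lines.

Some line $\xi(\tau_0)$, with $\tau_0$ typical, survives. At least $g_c$ sides are hit at $\tau_0$. Let $I$ be the set of their triangles, so that $|I|\ge2$.

\subsubsection*{The two limit lines.}

Put $L=\xi(0)$ and $L'=\xi(\infty)$. On a moving side, the coordinate tends to $0$ at one of these two parameters and to $\infty$ at the other. So $L$ passes through one vertex on that side and $L'$ passes through the other. Both lines contain vertices of at least two triangles, so neither is a side. Each therefore contains at most one vertex of any triangle.

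It follows that $L\ne L'$, and that each triangle has at most one moving side. In particular $|I|\ge g_c$. We take $\Pi_c=\{L,L'\}$, and it remains to prove that $I=G_c$.

\subsubsection*{Identifying the triangles.}

Any two distinct $i,j\in I$ satisfy $\gcd(M_i,M_j)>B$. By Lemma~\ref{lem:labels}, we have $M_i=N_i$ and $M_j=N_j$, and the triangles $i$ and $j$ belong to a common constraint. Since $|I|>R$, the set $I$ contains a filler, which belongs to just one constraint $c'$. Hence $I\subseteq G_{c'}$. Thus $g_{c'}\ge g_c$, which means $c'\ge c$.

Let $p=p_{c'}$ and consider the $p$ parameters $\tau_0\zeta$ with $\zeta\in\mu_p$. Take a moving side of a triangle $j$. Its exponent $e$ satisfies $0<|e|<p$. If $p\mid M_j$, the side is hit at all of these parameters or at none. If $p\nmid M_j$, it is hit at no more than one of them, and it is not hit at $\tau_0$ because $j\notin I$.

So all but $O(K)$ of these parameters are typical and have the same sides hit as $\tau_0$. Their lines have exactly $g_c+1$ points. The lines are distinct, since they meet a moving side at different coordinates. By (T3),
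\[
p_{c'}-O(K)\le t_{g_c+1}\le p_c+Z .
\]
Lemma~\ref{lem:labels}(a) now gives $c'\le c$. Hence $c'=c$ and $I=G_c$. \qed

\section{Proof of Proposition~\ref{prop:staudt}.}\label{app:staudt}

We use the constructions of von Staudt. To keep all points distinct we translate the variables by generic amounts, an idea found in \cite{Laf}.

\subsubsection*{Making all values distinct.}

By introducing variables for intermediate results, we may assume that each equation has the form $x=1$, $x+y=z$ or $xy=z$, with $x,y,z$ distinct variables. For each variable $x$ introduce three variables $X,\alpha,\alpha'$, and substitute $x=X-\alpha-\alpha'$. After expanding and moving negative terms across, each equation reads
\[
u_1+\dots+u_k=w_1+\dots+w_l .
\]
Here every term is $1$, a variable, or a product of two distinct variables. Introduce one variable for each distinct product.

For each equation, introduce two further variables $\rho,\rho'$. Introduce variables for all partial sums $\rho+u_1+\dots+u_j$ and $\rho'+w_1+\dots+w_j$. Add one last variable that must equal both the final left sum plus $\rho'$ and the final right sum plus $\rho$. The new system consists of sums and products of two operands, and it is solvable in the same fields as the old one.

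Fix a solution of the old system in $\FF$, and regard all $\alpha,\alpha',\rho,\rho'$ as indeterminates. The new variables become nonconstant polynomials, and we claim that these are pairwise distinct. The variables $X,\alpha,\alpha'$ and their products have distinct top-degree forms, by unique factorization. The remaining variables are distinguished by which of the $\rho,\rho'$ they involve, except for partial sums on the same side of one equation. Two such sums differ by a polynomial whose top-degree form has positive coefficients. This proves the claim. A generic specialization in $\FF$ now gives a solution whose values are distinct and different from $0$ and $1$.

\subsubsection*{The linear space.}

Take one line, the \emph{axis}, with points labeled $0,1,\infty$ and one point for each variable. To each equation associate three pairs $(a,a'),(b,b'),(c,c')$ on the axis:
\[
(\infty,\infty),\ (0,z),\ (u,w)\quad\text{for }u+w=z;\qquad (0,\infty),\ (1,z),\ (u,w)\quad\text{for }uw=z .
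\]
The equation holds exactly when its three pairs belong to one projective involution, namely $x\mapsto z-x$ or $x\mapsto z/x$. For each equation add four points $Q_1,\dots,Q_4$ off the axis, and the six lines
\[
Q_1Q_2a,\quad Q_3Q_4a',\qquad Q_1Q_3b,\quad Q_2Q_4b',\qquad Q_1Q_4c,\quad Q_2Q_3c' .
\]
All remaining pairs of points form two-point lines.

By the involution theorem of Desargues, the three pairs of opposite sides of a complete quadrangle meet the axis in pairs of an involution. So any realization over $\FF$, with the coordinate on the axis fixed by $0,1,\infty$, yields a solution in $\FF$.

Conversely, place a solution with distinct values on the axis. For each equation, add a generic point $Q_1$ and mark the lines $Q_1a$, $Q_1b$ and $Q_1c$. Let $Q_2$ slide on $Q_1a$, and put $Q_3=Q_2c'\cap Q_1b$ and $Q_4=Q_2b'\cap Q_1c$. An involution is determined by two of its pairs, so $Q_3Q_4$ passes through $a'$. This is Move 2 of Appendix~\ref{app:complete}, with pivots $a',b',c'$, and that move works over any infinite field. The result is clean, so it realizes the linear space. \qed

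\end{document}
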